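\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\stab}{stab}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the optimal bound for zero-sum cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a finite group $\Gamma$, let $n(\Gamma)$ be the least $n$ such that, however the arcs of the complete digraph on $n$ vertices are labelled with elements of $\Gamma$, the labels along some directed cycle have product equal to the identity. Campbell, Gollin, Hendrey and Steiner~\cite{CGHS} proved that $n(\Gamma)\le|\Gamma|+1$ when $|\Gamma|$ is odd, and announced the same bound, with a much longer proof, when $|\Gamma|$ is even. Cyclic groups attain this bound.

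We give a self-contained proof of their theorem in about one page, by a single induction on the number of vertices. A short parity argument then extends the proof to all finite groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Zero-sum Ramsey theory asks how large a structure labelled by a group must be before it contains a prescribed kind of substructure whose labels cancel. Its prototype is the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ} that among any $2m-1$ integers there are $m$ whose sum is a multiple of $m$. Caro~\cite{C} surveys the subject.

Here the structure is a \emph{complete digraph} $D$, in which every ordered pair of distinct vertices is an arc. A \emph{$\Gamma$-labelling} $\gamma$ assigns an element of a group $(\Gamma,\cdot)$, which need not be Abelian, to each arc. A directed cycle, possibly of length two, is \emph{balanced} if its labels, taken in order, multiply to the identity $\one$. Our main purpose is to give a simpler proof of the following theorem.

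\begin{theorem}[Campbell, Gollin, Hendrey and Steiner~\cite{CGHS}]\label{thm:main}
If $\Gamma$ is a finite group of odd order, then every $\Gamma$-labelled complete digraph on $|\Gamma|+1$ vertices has a balanced cycle.
\end{theorem}

With little additional work, the proof covers groups of even order too.

\begin{theorem}\label{thm:all}
If $\Gamma$ is any finite group, then every $\Gamma$-labelled complete digraph on $|\Gamma|+1$ vertices has a balanced cycle.
\end{theorem}

Theorem~\ref{thm:all} was announced in~\cite{CGHS}, where its proof is described as long and technical and is deferred to a sequel. To our knowledge, that sequel has not yet appeared.

Write $n(\Gamma)$ for the least number of vertices that forces a balanced cycle in a $\Gamma$-labelled complete digraph. A standard example (see~\cite{CGHS,MS}) shows that $n(\mathbb{Z}_q)>q$. On the vertex set $\{1,\dots,q\}$, give $(i,j)$ the label $1$ if $i<j$ and the label $0$ otherwise. The labels of any directed cycle then add up to one of $1,\dots,q-1$. Hence $n(\mathbb{Z}_q)=q+1$ for all $q$. Alon and Krivelevich~\cite{AK} showed that a complete minor of order $2n(\mathbb{Z}_q)$ in a graph forces a cycle whose length is a multiple of $q$. This yields a consequence that was also anticipated in~\cite{CGHS}.

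\begin{corollary}
For each positive integer $q$, a graph with no cycle of length divisible by $q$ has no $K_{2q+2}$-minor.
\end{corollary}

The study of $n(\Gamma)$ began with the bound $n(\mathbb{Z}_q)=O(q\log q)$ of~\cite{AK}. M\'esz\'aros and Steiner~\cite{MS} obtained $n(\Gamma)\le 8|\Gamma|$ for Abelian groups. Berendsohn, Boyadzhiyska and Kozma~\cite{BBK} and, independently, Akrami, Alon, Chaudhury, Garg, Mehlhorn and Mehta~\cite{AACGMM} reached $2|\Gamma|-1$ for all non-trivial finite groups. Recently Sivashankar~\cite{S} found a very short counting argument, valid in a more general setting, which gives the weaker estimate $n(\Gamma)<e|\Gamma|+1$. For the groups $\mathbb{Z}_p^k$ with $k$ large, Letzter and Morrison~\cite{LM} proved bounds far below the group order.

The closest work to ours is~\cite{CGHS}, which contains the only earlier proof of Theorem~\ref{thm:main} that we know of. We share its starting point: in a minimal digraph whose paths take too few values, some set of path values has a non-trivial right stabilizer. This is the argument of~\cite[Lemma~2.1]{CGHS}, and we reprove it as Claim~\ref{cl:right}. The coset counting in Observation~\ref{obs:cosets} is the idea behind~\cite[Lemma~3.1]{CGHS}, and the inversion used in Section~\ref{sec:proof} also comes from that paper. The relabelling in Claim~\ref{cl:rooted} is the usual shifting operation of~\cite{AACGMM,BBK,CGHS,MS}.

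From this starting point, the proof in~\cite{CGHS} enlarges the set of path values by adding two vertices at a time. This requires an induction over subgroups, a smallest ``efficient tuple'' and a maximal ``super-efficient tuple''. We need none of these, because we show that the minimal digraph cannot exist in the first place. The new step is Claim~\ref{cl:left}: by minimality, multiplying on the left by an arc label almost preserves a set of path values, and the right stabilizer turns this into exact preservation.

\medskip

\paragraph*{\textbf{Overview.}}
After fixing notation, we prove the key lemma (Lemma~\ref{lem:key}) in Section~\ref{sec:key}. Theorem~\ref{thm:main} follows from it at once. Section~\ref{sec:proof} contains the parity argument and is needed only for groups of even order.

\medskip

\paragraph*{\textbf{Notation and terminology.}}
Throughout, $\Gamma$ is a finite group and digraphs have at least one vertex. Paths and cycles are directed and do not repeat vertices. The \emph{value} $\gamma(P)$ of a path $P$ is the product of its labels from first to last, so a one-vertex path has value $\one$. The value of a cycle, read from one of its vertices, is defined in the same way. Changing that vertex conjugates the value, and so does not affect whether the cycle is balanced.

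For $X\subseteq V(D)$ and $s,t\in X$, let $\cR_\gamma(X,t)$ be the set of values of the paths in the induced subdigraph $D[X]$ that end at $t$. Let $\cR_\gamma(X,s,t)$ be the set of values of those that also start at $s$.

The \emph{left} and \emph{right stabilizers} of a set $A\subseteq\Gamma$ are the subgroups
\[
\stab_l(A):=\{g\in\Gamma: gA=A\}\quad\text{and}\quad \stab_r(A):=\{g\in\Gamma: Ag=A\}.
\]
For every $g\in\Gamma$, the definitions give
\begin{equation}\label{eq:translate}
\stab_l(Ag)=\stab_l(A)\quad\text{and}\quad\stab_r(Ag)=g^{-1}\stab_r(A)\,g,
\end{equation}
and similarly $\stab_r(gA)=\stab_r(A)$.

\begin{observation}\label{obs:cosets}
Let $A,B\subseteq\Gamma$ be sets of size $m$ with the same right stabilizer $H$, or with the same left stabilizer $H$. If $|A\cap B|>m-|H|$, then $A=B$.
\end{observation}

Indeed, $A\setminus B$ is a union of cosets of $H$ and has fewer than $|H|$ elements, so it is empty.

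\section{Key lemma and proof for groups of odd order}\label{sec:key}

\begin{definition}
A $\Gamma$-labelled complete digraph $(D,\gamma)$ with vertex set $V$ is \emph{deficient} if it has no balanced cycle and $|\cR_\gamma(V,t)|<|V|$ for every $t\in V$.
\end{definition}

Since $\cR_\gamma(V,t)\subseteq\Gamma$, any counterexample to Theorem~\ref{thm:main} or Theorem~\ref{thm:all} is deficient.

\begin{lemma}\label{lem:key}
Let $\Gamma$ be a finite group, and suppose that $(D,\gamma)$ is a deficient $\Gamma$-labelled complete digraph with as few vertices as possible. Then for every vertex $t$, the right stabilizer of $\cR_\gamma(V(D),t)$ has order exactly $2$.
\end{lemma}

\begin{proof}
Put $V:=V(D)$ and $m:=|V|-1$, and for $t\in V$ write
\[
R_t:=\cR_\gamma(V,t),\qquad H_t:=\stab_r(R_t),\qquad K_t:=\stab_l(R_t).
\]
Thus $\one\in R_t$ and $|R_t|\le m$. In particular, $m\ge1$. We first restate minimality for paths with a prescribed first vertex.

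\begin{claim}\label{cl:rooted}
Let $\delta$ be any $\Gamma$-labelling of $D$ without balanced cycles, and let $y\in X\subseteq V$ with $|X|\ge2$. Then $|\cR_\delta(X,y,z)|\ge|X|-1$ for some $z\in X\setminus\{y\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:rooted}]
Label the arcs of $D[X\setminus\{y\}]$ by
\[
\delta'(u,v):=\delta(y,u)\,\delta(u,v)\,\delta(y,v)^{-1}.
\]
This conjugates the value of each cycle, so no cycle becomes balanced. By minimality, some $z\in X\setminus\{y\}$ satisfies $|\cR_{\delta'}(X\setminus\{y\},z)|\ge|X|-1$. If $P$ is a path from $u$ to $z$ in $D[X\setminus\{y\}]$, then
\[
\delta'(P)\,\delta(y,z)=\delta(y,u)\,\delta(P)\in\cR_\delta(X,y,z).
\]
So $\cR_\delta(X,y,z)$ contains a right translate of $\cR_{\delta'}(X\setminus\{y\},z)$.
\end{proof}

For each $t\in V$, minimality applied to $D-t$ lets us fix a vertex $t'\neq t$ with $|\cR_\gamma(V\setminus\{t\},t')|\ge m$. This set is contained in $R_{t'}$. Appending the arc $(t',t)$ shows that its right translate by $\gamma(t',t)$ is contained in $R_t$. As $R_t$ and $R_{t'}$ have at most $m$ elements each, we obtain
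\begin{equation}\label{eq:tight}
|R_t|=m,\qquad R_{t'}=\cR_\gamma(V\setminus\{t\},t'),\qquad R_t=R_{t'}\,\gamma(t',t).
\end{equation}
By~\eqref{eq:translate}, it follows that $K_t=K_{t'}$ and $|H_t|=|H_{t'}|$.

\begin{claim}\label{cl:right}
We have $|H_t|\ge2$ for every $t\in V$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:right}]
Let $t_0:=t$ and $t_{k+1}:=(t_k)'$ for $k\ge0$, and let $t_j=t_i$ with $i<j$ be the first repetition in this sequence. Then $t_jt_{j-1}\dots t_i$ is a cycle, so its value $h$, read from $t_j$, is not $\one$. Repeated use of~\eqref{eq:tight} gives $R_{t_i}=R_{t_j}h=R_{t_i}h$. Hence $|H_t|=|H_{t_i}|\ge2$.
\end{proof}

\begin{claim}\label{cl:left}
If $|H_t|\ge3$, then every arc of $D-t$ has its label in $K_t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:left}]
Let $(x,y)$ be an arc of $D-t$, with label $g$, and put $S:=\cR_\gamma(V\setminus\{x\},y,t)$. Then $|S|\ge m-2$. This is trivial if $m\le2$. Otherwise, apply Claim~\ref{cl:rooted} to $y$ and the set $V\setminus\{x,t\}$ of size $m-1$, and append the arc $(z,t)$ to the resulting paths.

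We have $S\subseteq R_t$ by definition, and prepending the arc $(x,y)$ shows that $gS\subseteq R_t$. Thus $gR_t\cap R_t$ contains $gS$, and so has at least $m-2>m-|H_t|$ elements. Both $gR_t$ and $R_t$ have right stabilizer $H_t$, so $gR_t=R_t$ by Observation~\ref{obs:cosets}.
\end{proof}

Suppose now that $|H_t|\ge3$ for some $t$. Then $|H_{t'}|\ge3$ as well, so by Claim~\ref{cl:left} the subgroup $K:=K_t=K_{t'}$ contains all labels in $D-t$ and all labels in $D-t'$. Using~\eqref{eq:tight} and $\one\in R_t$, we get
\[
R_{t'}=\cR_\gamma(V\setminus\{t\},t')\subseteq K\subseteq KR_t=R_t.
\]
The sets at both ends have size $m$, so $R_{t'}=K=R_t$ and $|K|=m$. The two remaining labels, $\gamma(t',t)\in R_t$ and $\gamma(t,t')\in R_{t'}$, therefore lie in $K$ too. Hence every path in $D$ has its value in $K$.

By Claim~\ref{cl:rooted} with $X=V$, there are distinct vertices $y,z$ with $|\cR_\gamma(V,y,z)|\ge m$, that is, with $\cR_\gamma(V,y,z)=K$. In particular, some path from $y$ to $z$ has value $\gamma(z,y)^{-1}$, and the arc $(z,y)$ closes it to a balanced cycle. This contradiction, together with Claim~\ref{cl:right}, proves the lemma.
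\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails for $\Gamma$, then there is a deficient $\Gamma$-labelled complete digraph. Lemma~\ref{lem:key}, applied to a smallest one, gives a subgroup of $\Gamma$ of order $2$. This is impossible, since $|\Gamma|$ is odd.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:proof}

It remains to rule out right stabilizers of order $2$. Such stabilizers force a smallest deficient digraph to have an odd number of vertices. We reach a contradiction by showing that they also split its vertices into pairs.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We show that no $\Gamma$-labelled complete digraph is deficient. Suppose otherwise, let $(D,\gamma)$ be a deficient one with as few vertices as possible, and keep the notation from the proof of Lemma~\ref{lem:key}. Each $H_t$ has order $2$, and $R_t$ is a union of cosets of $H_t$. So $m=|R_t|$ is even, $m\ge2$, and $|V|=m+1$ is odd.

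\begin{claim}\label{cl:reverse}
For all distinct $x,t\in V$ there is a vertex $y\in V\setminus\{x,t\}$ such that $|\cR_\gamma(V\setminus\{x\},y,t)|\ge m-1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:reverse}]
Define $\delta(u,v):=\gamma(v,u)^{-1}$. The $\delta$-value of a path or cycle is the inverse of the $\gamma$-value of its reversal, so $\delta$ has no balanced cycle. Apply Claim~\ref{cl:rooted} to $\delta$, the set $V\setminus\{x\}$ and the first vertex $t$, and reverse the resulting paths.
\end{proof}

\begin{claim}\label{cl:leftnontrivial}
We have $|K_t|\ge2$ for every $t\in V$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:leftnontrivial}]
Given $x\neq t$, take $y$ as in Claim~\ref{cl:reverse}, and put $g:=\gamma(x,y)$ and $S:=\cR_\gamma(V\setminus\{x\},y,t)$. As in Claim~\ref{cl:left}, we have $gS\subseteq gR_t\cap R_t$. This time $|S|\ge m-1>m-|H_t|$, so $g\in K_t$ by Observation~\ref{obs:cosets}. Thus, in $D-t$, every vertex is the tail of an arc with label in $K_t$. Some of these arcs form a cycle, and its value is an element of $K_t$ other than $\one$.
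\end{proof}

Write $u\sim v$ if $R_v=R_ug$ for some $g\in\Gamma$. This is an equivalence relation on $V$.

\begin{claim}\label{cl:class}
If $u\sim v$ and $u\neq v$, then $R_u\,\gamma(u,v)=R_v$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:class}]
By Claim~\ref{cl:reverse}, the set $S:=\cR_\gamma(V\setminus\{v\},u)\subseteq R_u$ has at least $m-1$ elements. Appending the arc $(u,v)$ shows that $S\gamma(u,v)\subseteq R_u\gamma(u,v)\cap R_v$. By~\eqref{eq:translate}, both $R_u\gamma(u,v)$ and $R_v$ have left stabilizer $K_u$. They are therefore equal, by Claim~\ref{cl:leftnontrivial} and Observation~\ref{obs:cosets}.
\end{proof}

Let $X$ be an equivalence class and let $y\in X$. Since $y\sim y'$ by~\eqref{eq:tight}, we have $|X|\ge2$. Claim~\ref{cl:rooted} gives a vertex $z\in X\setminus\{y\}$ and $|X|-1$ paths from $y$ to $z$ in $D[X]$ with distinct values. Closing them with the arc $(z,y)$ gives $|X|-1$ cycles whose values, read from $y$, are distinct and different from $\one$. Applying Claim~\ref{cl:class} to each arc of such a cycle in turn shows that its value $h$ satisfies $R_yh=R_y$. Hence $|X|-1\le|H_y\setminus\{\one\}|=1$.

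So every equivalence class has exactly two vertices, although $|V|$ is odd. This contradiction completes the proof.
\end{proof}

\end{document}
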